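\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\JSp}{\operatorname{Sp}}
\newcommand{\bi}{\mathbf i}
\newcommand{\sh}[1]{\langle #1\rangle}

\title{Direct Summands of Specht Modules Have Many Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The height of a module for a symmetric group is the largest number of parts in the label of a composition factor. We prove that, in characteristic $2$, if $\JSp^\lambda$ has a direct summand of height $t$, then $\lambda$ has at most $3t^2$ nodes outside its first $t$ rows and columns. Consequently all summands of a Specht module have comparable heights. We also show that a decomposable Specht module has a $2$-quotient separated label if it has a summand of height at most one more than the length of the $2$-core, or a simple summand labelled by a two-part partition. This answers a question of Dodge and Fayers for these summands, and extends Hemmer's theorem on trivial summands. The proofs use the KLR grading.
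\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a field of characteristic $2$. We write $\JSp^\lambda$ for James's Specht module for $\F\Sym_n$, and $D^\mu$ for the simple module labelled by a $2$-regular partition $\mu$ \cite{James}. Specht modules can decompose only in characteristic $2$, and it is a long-standing problem to say which ones do and what their summands are.

Murphy \cite{Murphy} settled decomposability for hooks. Dodge and Fayers \cite{DF} found the first other examples, of shape $(a,3,1^b)$, and Donkin and Geranios \cite{DG} found many more. All of these labels are \emph{$2$-quotient separated} in the sense of James and Mathas \cite{JM1}: they are obtained from a $2$-core $\rho_c=(c,c-1,\ldots,1)$ by adding horizontal dominoes to the first $k$ rows and vertical dominoes to the first $l$ columns, where $k+l\le c+1$. Dodge and Fayers \cite[Section~8.2]{DF} asked whether this is forced. The analogous statement is false for the complex Hecke algebra at $q=-1$ \cite{BBS}.

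Little is known about the summands of an arbitrary Specht module. Geranios and Higgins \cite{GH} proved indecomposability for certain families. The result closest to ours is due to Hemmer \cite{Hemmer}, who answered a question of Collins and Dodge by proving that the trivial module is a summand of $\JSp^\lambda$ only if $\lambda$ is a hook. In this paper we obtain a restriction on every summand of every Specht module. Define the \emph{height} of a nonzero module to be the largest number of parts of a partition $\mu$ such that $D^\mu$ is a composition factor. Hemmer's theorem concerns the simple module of height one.

\begin{theorem}\label{thm:main}
Suppose that $\JSp^\lambda$ has a nonzero direct summand of height at most $t$. Then $\lambda$ has at most $3t^2$ nodes outside its first $t$ rows and first $t$ columns.
\end{theorem}

It follows that the height of any summand is more than $2/9$ of the height of $\JSp^\lambda$; see Corollary~\ref{cor:height}. Nothing of the kind holds for submodules or quotients. By \cite[Theorem~24.4]{James}, the Specht module for a square of side $2^k-1$ has both a trivial submodule and a trivial quotient.

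For two classes of summands we answer the question of Dodge and Fayers.

\begin{theorem}\label{thm:steinberg}
Let $\lambda$ have $2$-core $\rho_c$. If $\JSp^\lambda$ has a nonzero direct summand of height at most $c+1$, then $\lambda$ is $2$-quotient separated.
\end{theorem}

\begin{theorem}\label{thm:two}
Suppose that $\JSp^\lambda$ is reducible and has a direct summand $D^{(n-k,k)}$. Then $n$ is odd and $\lambda$ is $2$-quotient separated. More precisely, $\lambda$ or $\lambda'$ is either $(a,1^{2y})$ with $a$ odd, or $(a,b,1^{2y})$ with $a$ even and $b$ odd.
\end{theorem}

Both families in Theorem~\ref{thm:two} contain examples \cite{Murphy,DF}. We do not settle the question of Dodge and Fayers for arbitrary summands; see Remark~\ref{rem:open}.

From Hemmer we take the idea of comparing the degree in which a module embeds in $\JSp^\lambda$ with the degree in which it is a quotient. He obtains these degrees from a theorem of Hudak \cite{Hudak} on the trivial module. For other modules the Hom-spaces are unknown, so we bound degrees without computing any homomorphisms. Steinberg's tensor product theorem restricts the shapes of the Specht modules that can contain a given module, and we apply this restriction at each step of the graded branching rule. Theorem~\ref{thm:two} needs two further inputs: the order of the sections in an induced Specht module, and a calculation in the Temperley--Lieb algebra.

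\section{Graded Specht modules and their submodules}

The node $(r,q)$ has \emph{residue} $q-r\in\mathbb Z/2$. The \emph{type} of row $r$ of $\lambda$ is $\lambda_r-r\in\mathbb Z/2$; empty rows have a type too. The \emph{$i$-signature} of $\lambda$ records, from top to bottom, a $+$ for each addable $i$-node and a $-$ for each removable $i$-node. Conjugating $\lambda$ reverses it. Let $h_i(\lambda)$ be the sum of the signs, which depends only on the $2$-core. For an addable or removable $i$-node $A$, let $d^A(\lambda)$ be the sum of the signs strictly above $A$. If $w(\lambda)$ denotes the $2$-weight and $A$ is a removable $i$-node, then
\begin{equation}\label{eq:weight}
w(\lambda)-w(\lambda-A)=h_i(\lambda)+1.
\end{equation}

A row of type $i$ contributes $-$ to the $i$-signature and any other row contributes $+$, except that a row of type $i$ and an equal row just beneath it both contribute nothing. Let $L_i(r)$ count the rows above row $r$ that are not of type $i$. If row $r$ has type $i$ or has an addable $i$-node, it follows that
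\begin{equation}\label{eq:signs}
\text{the sum of the signs above row $r$ is }\ 2L_i(r)-r+1.
\end{equation}

Call $r$ an \emph{odd step} of $\lambda$ if $\lambda_r-\lambda_{r+1}$ is odd. Write $\lambda=\lambda^0+2\lambda^1$, where $\lambda^1$ is a partition and $\lambda^0$ is $2$-restricted. The column lengths of $\lambda^0$ are the odd steps of $\lambda$. The partitions $\lambda$ and $\lambda^0$ have the same $2$-core and the same row types.

We give $\F\Sym_n$ the KLR grading \cite{BK1}, with generators $e(\bi)$, $y_r$, $\psi_r$. The shift $M\sh d$ raises degrees by $d$, and $\circledast$ is graded duality. Each $D^\mu$ is graded so as to be self-dual. We grade $\JSp^\lambda$ as the column Specht module of \cite{KMR}; in characteristic $2$ this is the module $S(\lambda')$ of \cite{BKW}. Let $e_i$ be $i$-restriction, let $f_i$ be its left adjoint, and let $\varepsilon_i(M)$ be the largest $a$ with $e_i^aM\ne0$.

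Let $V_r\subseteq\JSp^\lambda$ consist of the vectors involving only tabloids with $n$ in the first $r$ rows. Let $\theta_r$ be the linear map that deletes $n$ from a tabloid if $n$ is in row $r$, and kills the tabloid otherwise.

\begin{proposition}\label{prop:known}
Let $\lambda\vdash n$.
\begin{enumerate}
\item[(a)] $(\JSp^\lambda)^\circledast\sh{w(\lambda)}\cong\JSp^{\lambda'}$.
\item[(b)] Each $V_r$ is a graded $\F\Sym_{n-1}$-submodule. We have $V_r=V_{r-1}$ unless row $r$ has a removable node $A$. In that case $\theta_r$ induces a graded isomorphism $V_r/V_{r-1}\cong\JSp^{\lambda-A}\sh{d^A(\lambda)}$. The last residue on this section is that of $A$, and $y_nV_r\subseteq V_{r-1}$.
\item[(c)] The module $f_i\JSp^\lambda$ has a graded filtration with sections $\JSp^{\lambda+A}\sh{d^A(\lambda)}$, one for each addable $i$-node $A$. Lower nodes give lower sections.
\end{enumerate}
\end{proposition}

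\begin{proof}
Part (a) follows from \cite[Theorems~7.25 and~8.5]{KMR}, as in \cite[Section~2]{Hemmer}. Part (c) is the main theorem of \cite{HM}, applied to $\lambda'$. The ungraded form of (b) is the proof of \cite[Theorem~9.3]{James}, and the graded filtration is \cite[Theorem~4.11]{BKW}. The homogeneous basis is triangular with respect to the standard basis \cite[Section~4]{BKW}. Hence the two filtrations coincide, and the two isomorphisms agree up to a scalar on the cyclic generator of each section. Finally, the sum of all transpositions acts as a scalar on every Specht module, so the last Jucys--Murphy element acts as a scalar on each section.
\end{proof}

The \emph{leading row} of a nonzero subspace $Y\subseteq\JSp^\lambda$ is the least $r$ with $Y\subseteq V_r$. Then $\theta_r(Y)\ne0$, and the submodule it generates is a quotient of $\F\Sym_{n-1}Y$.

We use Kleshchev's branching rules \cite{Kbook} in their graded form \cite[Theorem~4.12]{BK2}. The number $a=\varepsilon_i(D^\mu)$ of normal $i$-nodes is the largest excess of $-$ over $+$ in an initial segment of the $i$-signature of $\mu$. The module $e_i^aD^\mu$ is a sum of $a!$ shifted copies of $D^{\bar\mu}$, where $\bar\mu$ is obtained by removing all normal $i$-nodes; for $a=1$ there is no shift. If $a>0$, the socle of $e_iD^\mu$ is $D^{\mu-A}\sh{a-1}$, where $A$ is the good $i$-node. If $\mu$ has exactly one conormal $i$-node, then $f_iD^\mu$ is simple.

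Write a residue word in maximal constant blocks, numbered from the right, as $\bi=i_b^{a_b}\cdots i_1^{a_1}$. It is \emph{extremal} for $M$ if
\[
a_k=\varepsilon_{i_k}\bigl(e_{i_{k-1}}^{a_{k-1}}\cdots e_{i_1}^{a_1}M\bigr)\qquad\text{for all }k.
\]
Every nonzero module has an extremal word. Put $\Gamma(\bi)=\sum_k\binom{a_k}2$. If $\bi$ is extremal for a graded module $M$, define
\[
\deg_\bi M:=\max\{d:(e(\bi)M)_d\ne0\}-\Gamma(\bi).
\]
An extremal word space of $D^\mu$ has graded dimension $\prod_k[a_k]!$ \cite[Lemma~2.9]{Ksurvey}. Hence $\deg_\bi D^\mu\sh d=d$. Taking a composition factor of $M$ in which $\bi$ occurs, we also get
\begin{equation}\label{eq:spread}
\deg_\bi M+\deg_\bi M^\circledast\ge0.
\end{equation}

The next lemma is our source of information about submodules. Its proof uses the description of $e_i$ by operators from $\mathfrak{gl}_N$, in the spirit of \cite{BK0}.

\begin{lemma}\label{lem:frobenius}
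Let $C$ be a nonzero submodule of $\JSp^\lambda$. If $e_{i_k}\cdots e_{i_1}$ kills $C$, then it kills $D^{(\lambda^0)'}$.
\end{lemma}

\begin{proof}
We may assume that $\F$ is algebraically closed and $k\le|\lambda^0|$. Let $V$ be the natural module for $GL_N$, where $N=2n$. The Schur functor sends the dual Weyl module $\nabla(\lambda)$ to $\JSp^\lambda$, and the simple module $L(\lambda^0)$ to $D^{(\lambda^0)'}$ \cite[Chapter~6]{Green}. By adjunction there is a nonzero map from $X=V^{\otimes n}\otimes_{\Sym_n}C$ to $\nabla(\lambda)$. So the socle $L(\lambda)$ of $\nabla(\lambda)$ is a composition factor of $X$.

For a polynomial module $M$, let $\partial M$ be the sum of the weight spaces whose last $k$ coordinates equal $1$. The commuting operators
\[
x_m=\sum_{a<m}E_{ma}E_{am}-(m-1),\qquad m=N,N-1,\ldots,N-k+1,
\]
act on $\partial M$. Let $\partial_*M$ be their simultaneous generalized eigenspace with eigenvalues $i_1,\ldots,i_k$. This is an exact functor of $M$.

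On a basis tensor in $\partial V^{\otimes n}$, the operator $x_m$ sums the transpositions of the letter $m$ with the smaller letters. Thus $\partial X\cong(\F^{N-k})^{\otimes(n-k)}\otimes_{\Sym_{n-k}}C$, with the $x_m$ acting on $C$ as the last $k$ Jucys--Murphy elements. The hypothesis gives $\partial_*X=0$, and so $\partial_*L(\lambda)=0$.

By Steinberg's theorem, $L(\lambda)$ is the tensor product of $L(\lambda^0)$ with the Frobenius twist of $L(\lambda^1)$. The Lie algebra kills the second factor, and the highest weight of that factor has its last $k$ coordinates zero. Hence $\partial_*L(\lambda^0)=0$. The weight space of $L(\lambda^0)$ of weight $(1^{|\lambda^0|-k},0,\ldots,0,1^k)$ is $D^{(\lambda^0)'}$, with the $x_m$ again acting as Jucys--Murphy elements. The lemma follows.
\end{proof}

\begin{corollary}\label{cor:shape}
Let $C$ be a nonzero submodule of $\JSp^\lambda$.
\begin{enumerate}
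\item[(a)] If $C$ has height at most $t$, then $\lambda$ has at most $t$ odd steps.
\item[(b)] For each removable $i$-node $A$ we have $d^A(\lambda)\le h_i(\lambda)+\varepsilon_i(C)$. Equivalently, the excess of $-$ over $+$ in a final segment of the $i$-signature is at most $\varepsilon_i(C)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The composition factors of $\JSp^\nu$ have labels dominating $\nu$, so restriction does not increase height. Also $e_i^{t+1}$ kills every module of height at most $t$. Hence no residue word of $C$ has $t+1$ consecutive equal entries. On the other hand, the ladder word of a $2$-regular partition $\mu$ occurs in $D^\mu$, since it occurs in $\JSp^\mu$ and in no more dominant Specht module \cite{LLT}. If $\mu$ has more than $t$ parts, this word has $t+1$ consecutive equal entries. By Lemma~\ref{lem:frobenius}, $(\lambda^0)'$ has at most $t$ parts.

(b) Let $A$ be in row $r$. Then $d^A(\lambda)-h_i(\lambda)$ is the excess of $-$ over $+$ from row $r$ downwards. By \eqref{eq:signs} this excess is the same for $\lambda$ and $\lambda^0$. It is therefore at most $\varepsilon_i(D^{(\lambda^0)'})$, which is at most $\varepsilon_i(C)$ by Lemma~\ref{lem:frobenius}.
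\end{proof}

\section{The domino and degree calculation}

For a residue $j$, let $\Sigma_j(\lambda)$ be the sum of the row numbers of the $j$-nodes of $\lambda$, minus the sum of the row numbers of its other nodes. If $\lambda$ has $2$-core $\rho_c$, set
\[
s(\lambda):=\Sigma_{c+1}(\lambda)-\Sigma_{c+1}(\rho_c).
\]
A horizontal domino contributes $0$ to $s(\lambda)$ and a vertical domino contributes $\pm1$. In particular,
\begin{equation}\label{eq:s-bound}
s(\lambda)=s(\lambda^0)\le w(\lambda^0)=w(\lambda)-|\lambda^1|.
\end{equation}

Place beads at the integers $\lambda_r-r$, and call the remaining integers gaps. Call a position \emph{major} if it is congruent to $c+1$ modulo $2$, and \emph{minor} otherwise. Let $N(\lambda)$ be the number of pairs $x>x'$ with $x$ a minor bead and $x'$ a major gap.

\begin{lemma}\label{lem:domino}
We have $s(\lambda)+s(\lambda')=w(\lambda)-2N(\lambda)$. Moreover, $N(\lambda)=0$ if and only if $\lambda$ is $2$-quotient separated.
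\end{lemma}

\begin{proof}
Both sides vanish for $\rho_c$. Adding a domino moves a bead from $x$ to $x+2$. It changes $s(\lambda)+s(\lambda')$ by $+1$ if the right-hand or lower node of the domino has residue $c+1$, and by $-1$ otherwise. The change is thus $+1$ when $x+1$ is a minor gap or a major bead, and then $N$ is unchanged. It is $-1$ when $x+1$ is a major gap or a minor bead, and then $N$ increases by one. This proves the formula.

Suppose that, compared with $\rho_c$, exactly $k$ major beads have moved and the largest minor bead has moved $l$ steps. The smallest major gap is then $c+1-2k$ and the largest minor bead is $-c-2+2l$. So $N(\lambda)=0$ if and only if $k+l\le c+1$. Under this condition the moves add horizontal dominoes to the first $k$ rows and vertical dominoes to the first $l$ columns, and every such addition arises in this way.
\end{proof}

Say that a nonzero module in a block with $2$-core $\rho_c$ has \emph{Steinberg type} if its height is at most $c+1$. A partition with $2$-core $\rho_c$ has at least $c$ parts. If it has at most $c+1$ parts, then its first $c+1$ rows all have type $c+1$. Conversely, if all nonempty rows of $\mu$ have the same type, then $D^\mu$ has Steinberg type.

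The following proposition replaces Hudak's degree formula.

\begin{proposition}\label{prop:degree}
Let $C$ be a graded submodule of $\JSp^\lambda$ of Steinberg type, and let $\bi$ be extremal for $C$. Then $\deg_\bi C\le s(\lambda)$. Equality holds if $\lambda_3\le1$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\rho_c$ be the $2$-core, let $t$ be the height of $C$, and put $j=c+1\in\mathbb Z/2$ and $\delta=t-c\in\{0,1\}$. For every composition factor $D^\mu$ of $C$, all removable nodes of $\mu$ have residue $j$ and are normal. So $\bi=\bar\bi\,j^t$, with $\bar\bi$ extremal for $e_j^tC$. The module $e_j^tC$ has height at most $t$ and $2$-core $\rho_{\bar c}$, where $\bar c=t-1+\delta$. Hence it has Steinberg type.

\emph{Step 1: removing $t$ nodes.}
Let $v$ be a nonzero vector of top degree in $e(\bi)C$. The KLR generators on the last $t$ strands act on $e(\bi)C$ through the nil-Hecke algebra. Let $Y$ be the nil-Hecke submodule generated by $v$. The $y_r$ kill $v$, so $Y$ is the simple module of dimension $t!$. Therefore
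\[
Y=\F v'\oplus\sum_{r>n-t}y_rY,\qquad v'=\psi_{w_0}v,\qquad \deg v'=\deg v-t(t-1),
\]
where $w_0$ is the longest permutation of the last $t$ letters. By the formulas of \cite{BK1}, $Y$ is stable under all permutations of these letters.

Let $r_1$ be the leading row of $Y$, let $r_2$ be the leading row of $\theta_{r_1}Y$, and so on. Then $(r_1,\ldots,r_t)$ is the lexicographically largest sequence of rows occupied by $n,\ldots,n-t+1$ in a tabloid involved in $Y$. By symmetry it is weakly decreasing. The nodes $A_1,\ldots,A_t$ that are removed all have residue $j$, so
\[
r_1>r_2>\cdots>r_t.
\]
Put $\lambda^{(k)}=\lambda-A_1-\cdots-A_k$ and $\nu=\lambda^{(t)}$. Each $\JSp^{\lambda^{(k)}}$ has a nonzero submodule of height at most $t$. By Corollary~\ref{cor:shape}(a), each $\lambda^{(k)}$ has at most $t$ odd steps.

By Proposition~\ref{prop:known}(b), the map $\pi=\theta_{r_t}\cdots\theta_{r_1}$ kills $y_rY$ for $r>n-t$. So $\pi(v')\ne0$. Let $C'\subseteq\JSp^\nu$ be the submodule it generates. This is a subquotient of $e_j^tC$, so it has Steinberg type and $\bar\bi$ is extremal for it. Every vector of $e(\bar\bi)C'$ has the form $\pi(\psi_{w_0}u)$ with $u\in e(\bi)C$. Hence $\pi(v')$ has top degree in $e(\bar\bi)C'$. Writing $L=L_j$ for the partition $\lambda$ and using \eqref{eq:signs}, we obtain
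\begin{equation}\label{eq:step}
\deg_\bi C=\deg_{\bar\bi}C'+\binom t2+\sum_{k=1}^t\bigl(2L(r_k)-r_k+1\bigr).
\end{equation}

\emph{Step 2: comparison with $s$.}
Let $g_1>\cdots>g_t\ge0$ be the first $t$ column lengths of $\lambda^0$. The partition $(\lambda^0)'$ has $2$-core $\rho_c$ and at most $t$ parts. So $g_k\equiv c+1-k\pmod 2$, and only $g_t$ can vanish, with $\delta=1$. Set $g_{t+1}=0$. A row $r$ with $g_{k+1}<r\le g_k$ has type $j$ if and only if $r\equiv g_k$. It follows that
\[
2L(g_k+1)=g_k-(t-k+1-\delta),\qquad
\Sigma_j(\lambda)=\sum_{k=1}^t\lceil g_k/2\rceil.
\]
Put $K_c=\Sigma_{c+1}(\rho_c)=\sum_{l\le c}\lceil l/2\rceil$. Since $\bar c\not\equiv c$, we have
\[
s(\lambda)=\Sigma_j(\lambda)-K_c,\qquad s(\nu)=-\Sigma_j(\lambda)+\sum_kr_k-K_{\bar c}.
\]
If $\delta=0$, then $K_c-K_{\bar c}=\lceil t/2\rceil$ and $\lceil t/2\rceil$ of the $g_k$ are odd. If $\delta=1$, then $K_c-K_{\bar c}=-\lceil t/2\rceil$ and $\lfloor t/2\rfloor$ of the $g_k$ are odd. In both cases $K_c-K_{\bar c}-2\Sigma_j(\lambda)=-\sum_kg_k-t\delta$. Substituting in \eqref{eq:step} gives
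\begin{equation}\label{eq:defect}
\deg_\bi C-s(\lambda)=\deg_{\bar\bi}C'-s(\nu)+2\sum_{k=1}^t\bigl(L(r_k)-L(g_k+1)\bigr).
\end{equation}

\emph{Step 3: $r_k\le g_k+1$ for every $k$.}
For a partition $\kappa$ with at most $t$ odd steps, let $m(\kappa)$ count the indices $q\le t$ with $q-(\kappa^0)'_q\equiv j$. Each odd step lying in a row of type $j$ supplies one such index. Counting column by column in $\kappa^0$ shows that
\[
m(\kappa)-\#\{q\le t:q\equiv j\}=\#\{j\text{-nodes of }\kappa\}-\#\{\text{other nodes of }\kappa\}.
\]
Since $m(\lambda)=t$, we get $m(\lambda^{(k)})=t-k$.

Suppose $r_k\ge g_k+2$. Then $\lambda^{(k)}$ agrees with $\lambda$ in the first $g_k+1$ rows. So each positive number among $g_k,\ldots,g_t$ is still an odd step in a row of type $j$. If $g_t=0$, the number of odd steps of $\lambda^{(k)}$ is congruent to $\lambda_1\equiv t-1$. It is then less than $t$, and the index $q=t\equiv j$ is counted as well. Thus $m(\lambda^{(k)})\ge t-k+1$, a contradiction.

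The sum in \eqref{eq:defect} is therefore at most zero, and the inequality follows by induction.

Finally, let $\lambda_3\le1$ and suppose that $L(r_k)<L(g_k+1)$ for some $k$. Then a row not of type $j$ lies strictly between rows $r_k$ and $g_k$, so $g_k\ge r_k+2\ge3$. The only possible odd step beyond row $2$ is the last nonempty row, so $k=1$. Then $g_1$ is still an odd step of type $j$ in $\nu$, contrary to $m(\nu)=0$. So the sum in \eqref{eq:defect} vanishes, and equality follows by induction.
\end{proof}

We now drop the assumption of Steinberg type. Let $o_t(\lambda)$ be the number of nodes of $\lambda$ outside its first $t$ columns.

\begin{proposition}\label{prop:general}
Let $C$ be a nonzero graded submodule of $\JSp^\lambda$ of height at most $t$, and let $\bi$ be extremal for $C$. Then
\[
2\deg_\bi C\le2w(\lambda)-o_t(\lambda)+t^2.
\]
\end{proposition}

\begin{proof}
Write $\bi=\bar\bi\,i_b^{a_b}\cdots i_1^{a_1}$, displaying the last $t$ blocks, or all of them if there are fewer. Put $C_k=e_{i_k}^{a_k}\cdots e_{i_1}^{a_1}C$. Each $a_k$ is at most $t$.

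We claim that if $D^\mu$ is a composition factor of $C_k$, then no nonempty row among the first $k$ rows of $\mu$ has type $i_k$. Indeed, $\mu$ is obtained from the label of a factor of $C_{k-1}$ by removing all normal $i_k$-nodes. By induction, the nonempty rows among the first $k-1$ rows of that label have type $i_k$. Their last nodes are therefore normal, and so is the last node of row $k$ if it has residue $i_k$. This proves the claim, and shows that $C_b$ has Steinberg type.

Take a nonzero vector $v$ of top degree in $e(\bi)C$. Apply $a_1+\cdots+a_b$ maps $\theta_r$ in turn, each time using the leading row of the current vector. Consider a step in block $k$ at which $m$ nodes of that block have already been removed. The current vector generates a submodule of some $\JSp^\kappa$, and this submodule is a subquotient of $e_{i_k}^mC_{k-1}$. By Corollary~\ref{cor:shape}(b) and \eqref{eq:weight}, the next node $A$ satisfies
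\[
d^A(\kappa)\le h_{i_k}(\kappa)+a_k-m=w(\kappa)-w(\kappa-A)+a_k-m-1.
\]
The final vector generates a submodule $C'$ of some $\JSp^\nu$. It is a subquotient of $C_b$, and $\bar\bi$ is extremal for it. Summing the inequalities, and then using Proposition~\ref{prop:degree} and \eqref{eq:s-bound}, we find
\[
w(\lambda)-\deg_\bi C\ge w(\nu)-\deg_{\bar\bi}C'\ge w(\nu)-s(\nu)\ge|\nu^1|.
\]
By Corollary~\ref{cor:shape}(a), $\nu^0$ has at most $t$ columns. Since at most $t^2$ nodes were removed,
\[
2|\nu^1|=|\nu|-|\nu^0|\ge o_t(\nu)\ge o_t(\lambda)-t^2.\qedhere
\]
\end{proof}

\section{Obstruction to splitting}

A graded indecomposable module for a finite-dimensional graded algebra stays indecomposable when the grading is forgotten \cite{GG}. By the Krull--Schmidt theorem, every direct summand of $\JSp^\lambda$ is therefore isomorphic to a graded direct summand. Let $B$ be a nonzero graded summand, and put
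\[
B^\vee:=B^\circledast\sh{w(\lambda)}.
\]
By Proposition~\ref{prop:known}(a), $B^\vee$ is a graded summand of $\JSp^{\lambda'}$. It has the same height and the same extremal words as $B$. For such a word $\bi$, inequality \eqref{eq:spread} gives
\begin{equation}\label{eq:split}
\deg_\bi B+\deg_\bi B^\vee\ge w(\lambda).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:general} to $B$ and to $B^\vee$. With \eqref{eq:split} this yields
\[
o_t(\lambda)+o_t(\lambda')\le2w(\lambda)+2t^2\le n+2t^2.
\]
Let $E$ be the number of nodes outside the first $t$ rows and first $t$ columns. The left side counts these nodes twice. It counts all other nodes once, apart from at most $t^2$ in the top left square. So it is at least $n+E-t^2$, and $E\le3t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steinberg}]
Here $B$ and $B^\vee$ have Steinberg type. By \eqref{eq:split}, Proposition~\ref{prop:degree} and Lemma~\ref{lem:domino},
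\[
w(\lambda)\le s(\lambda)+s(\lambda')=w(\lambda)-2N(\lambda).
\]
Hence $N(\lambda)=0$.
\end{proof}

\begin{corollary}\label{cor:height}
Let $n\ge1$ and let $\JSp^\lambda$ have height $m$. Every nonzero direct summand of $\JSp^\lambda$ has height greater than $2m/9$.
\end{corollary}

\begin{proof}
By James's regularization theorem \cite{JamesReg}, $m$ is the largest integer with $\rho_m\subseteq\lambda$. Let a summand have height $t$; we may assume $m>2t$. Theorem~\ref{thm:main} gives $\binom{m-2t+1}2\le3t^2$. Thus $m<(2+\sqrt6)t<9t/2$.
\end{proof}

\section{Two-part summands}

A Specht module is indecomposable if its label is $2$-regular \cite[Corollary~13.18]{James}, or is a hook of even size \cite{Murphy}. The same holds for every two-part label, since $\JSp^{(m,m)}$ restricts to $\JSp^{(m,m-1)}$. By duality it holds for the conjugates of all these labels.

We first treat a family on which the degree bounds give no contradiction.

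\begin{lemma}\label{lem:TL}
Let $\lambda'=(m,m,2^p)$, with $m\ge4$ even and $p\ge2$. Then no $D^{(n-k,k)}$ is a direct summand of $\JSp^\lambda$.
\end{lemma}

\begin{proof}
Let $J$ be the ideal of $\F\Sym_n$ generated by the sum of the elements of $\Sym_3$. Then $T=\F\Sym_n/J$ is the Temperley--Lieb algebra with parameter $0$. Its generators $U_a=1+(a,a+1)$ satisfy $U_aU_{a\pm1}U_a=U_a$. Two-part Specht modules are $T$-modules, and hence so are their composition factors. Let $T'$ be the image of $\F\Sym_{2m}$ in $T$, and put
\[
z=U_{2m+1}U_{2m+3}\cdots U_{n-1},\qquad Q=\JSp^\lambda/J\JSp^\lambda.
\]
The element $z$ commutes with $T'$, and the diagram basis shows that $zTz\subseteq T'z$. We will prove that $zQ\cong\JSp^{(2^m)}$ as $\F\Sym_{2m}$-modules.

Let $f\in Q$ be the image of the polytabloid whose tableau is filled down successive columns. Let $\{a,a+1\}$ be one of the $p$ short columns. It is adjacent to another short column, and a Garnir relation between the two gives $f\in U_aQ$. Hence $f=U_aU_{a-1}f$. If $f\in U_{a+2}U_{a+4}\cdots U_{n-1}Q$, it follows that $f\in U_aU_{a+2}\cdots U_{n-1}Q$. By induction $f\in zQ$. Thus $zQ=zTf=T'f$. The column and Garnir relations in the two long columns show that this is a quotient of $\JSp^{(2^m)}$.

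For the reverse bound on the dimension, we construct a $T$-submodule of $\JSp^{\lambda'}$. For a set $\Omega$ of even size, let $S(\Omega)$ be the span of the products $\prod(x_a+x_b)$ over the perfect matchings of $\Omega$. Identifying the monomial $x_R$ with the tabloid having first row $R$, this is the Specht module with two equal rows. Write $v[R]$ for the coefficient of $x_R$ in $v$, and define
\[
\partial_{ab}v=\Bigl(\frac{\partial v}{\partial x_a}+\frac{\partial v}{\partial x_b}\Bigr)\Big|_{x_a=x_b=0}.
\]
This operator kills a product with factor $x_a+x_b$, and replaces a factor $(x_a+x_c)(x_b+x_d)$ by $x_c+x_d$. So it maps $S(\Omega)$ to $S(\Omega\setminus\{a,b\})$. Also $(1+(a,b))v=(x_a+x_b)\partial_{ab}v$.

Let $S=S(\{1,\ldots,n\})$. Define a homomorphism $\Psi$ from $S$ to the permutation module $M^{\lambda'}$ as follows: the coefficient in $\Psi(v)$ of the tabloid with first row $R$ and short rows $P_1,\ldots,P_p$ is $(\partial_{P_1}\cdots\partial_{P_p}v)[R]$. We check that $\Psi(v)\in\JSp^{\lambda'}$, using the kernel intersection theorem \cite[Corollary~17.18]{James}. The conditions for rows $1$ and $2$ hold because $\partial_{P_1}\cdots\partial_{P_p}v$ lies in a Specht module. Those for two short rows follow from
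\[
\partial_{ab}\partial_{cd}+\partial_{ac}\partial_{bd}+\partial_{ad}\partial_{bc}=0.
\]
For rows $2$ and $3$, put $u=\partial_{P_2}\cdots\partial_{P_p}v$. Let $R$ be an $m$-subset of its $2m+2$ letters, with complement $Z$. Since $\sum_a\partial u/\partial x_a=0$, we have $\sum_{a\in Z}u[R\cup a]=0$. The two conditions require the vanishing of
\begin{align*}
\sum_{a\in Z\setminus\{d\}}(\partial_{ad}u)[R]&=\sum_{a\in Z}u[R\cup a]+m\,u[R\cup d]\qquad(d\in Z),\\
\sum_{\{a,b\}\subseteq Z}(\partial_{ab}u)[R]&=(m+1)\sum_{a\in Z}u[R\cup a].
\end{align*}
Both are zero, as $m$ is even.

Now let $u\in S(\{1,\ldots,2m\})$, and let $\tilde u$ be $u$ with $x_{2m}$ renamed $x_n$. Put
\[
\hat u=u\prod_{q=1}^p(x_{2m+2q-1}+x_{2m+2q})=z\Bigl(\tilde u\prod_{q=1}^p(x_{2m+2q-2}+x_{2m+2q-1})\Bigr).
\]
Applying $\partial_{P_1}\cdots\partial_{P_p}$ to $\hat u$, with $P_q=\{2m+2q-2,2m+2q-1\}$, gives $\tilde u$. So $u\mapsto\Psi(\hat u)$ is injective, and $\dim z\Psi(S)\ge\dim\JSp^{(m,m)}$. The dual of $\Psi(S)$ is a quotient of $Q$, and $z$ has the same rank on a module and on its dual. This proves that $zQ\cong\JSp^{(2^m)}$.

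Suppose that $D=D^{(n-k,k)}$ is a summand of $\JSp^\lambda$. Then it is a summand of $Q$. It is generated by the component of $f$ in $zD$, so $zD$ is a nonzero summand of $zQ$. For any nonzero $u\in zD$ we have $zD=zTu=T'u$, so $zD$ is simple. But $\JSp^{(2^m)}$ is indecomposable, and it is reducible for $m\ge3$ by \cite{JM2}. This is a contradiction.
\end{proof}

In the next two lemmas $n$ is even, and $D\sh d$ is a graded summand of $\JSp^\lambda$, where $D=D^{(n-k,k)}$. Thus $\lambda$ has empty $2$-core, $w(\lambda)=n/2$ and $h_1(\lambda)=0$. Also $D\sh{n/2-d}$ is a graded summand of $\JSp^{\lambda'}$.

\begin{lemma}\label{lem:odd}
If $k$ is odd, then $\JSp^\lambda$ is irreducible.
\end{lemma}

\begin{proof}
Here $e_1D=0$, and $e_0D=D^{(n-k-1,k)}$ has Steinberg type with $2$-core $\rho_2$. Suppose that the $1$-signature of $\lambda$ is nonempty. Corollary~\ref{cor:shape}(b) for $\lambda'$ shows that it begins with $+$. Since $h_1(\lambda)=0$, the remaining signs have an excess of $-$, contrary to the same corollary for $\lambda$. So all addable and removable nodes have residue $0$. This means that all row and column lengths are even.

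The simple module $e_0D\sh d$ embeds in some section $\JSp^{\lambda-A}\sh{d^A(\lambda)}$. If $A$ is in row $r$, then $d^A(\lambda)=1$ and $s(\lambda-A)=r-2$. Proposition~\ref{prop:degree} gives $d\le\lambda'_1-1$. In the same way $n/2-d\le\lambda_1-1$. Hence $n\le2\lambda_1+2\lambda'_1-4$, so every node lies in the first two rows or columns.

Thus $\lambda'=(m,m,2^p)$ with $m$ and $p$ even. By Lemma~\ref{lem:TL}, either $m=2$ or $p=0$. Then $\JSp^\lambda$ is indecomposable, so it equals $D$.
\end{proof}

\begin{lemma}\label{lem:even}
If $k\ge2$ is even, then $\JSp^\lambda$ is irreducible.
\end{lemma}

\begin{proof}
Here $e_0D=0$ and $\varepsilon_1(D)=1$. The module $e_1D=D^{(n-k-1,k)}$ has Steinberg type, and $\varepsilon_0(e_1D)=2$. The module $D^+=D^{(n-k,k+1)}$ has Steinberg type with $2$-core $\rho_2$, and $e_1D^+$ has socle $D\sh1$. Since $f_1D$ is simple, adjunction gives $f_1D\cong D^+\sh{-1}$. So $D^+\sh{d-1}$ is a graded summand of $f_1\JSp^\lambda$.

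Consider the filtration of Proposition~\ref{prop:known}(c). Let $A$ label the first term that contains this summand. Let $A^*$ label the first term on which the projection to the summand is nonzero. Then $A^*$ is weakly below $A$. The summand embeds in the section for $A$, and is a quotient of the section for $A^*$. Put $\phi(A)=d^A(\lambda)+s(\lambda+A)$. Proposition~\ref{prop:degree}, duality and Lemma~\ref{lem:domino} give
\[
\phi(A^*)+2N(\lambda+A^*)\le d-1\le\phi(A).
\]
If $A$ is in row $r$, then $\phi(A)=2L_1(r)+1+\Sigma_1(\lambda)-\Sigma_1(\rho_2)$ by \eqref{eq:signs}. A row with an addable $1$-node is not of type $1$, so $\phi$ strictly increases as the node moves down. Therefore $A^*=A$, the partition $\nu=\lambda+A$ is $2$-quotient separated, and
\begin{equation}\label{eq:d}
d=1+d^A(\lambda)+s(\nu).
\end{equation}
By Corollary~\ref{cor:shape}(a), both $\nu$ and $\nu'$ have at most two odd steps. This excludes dominoes in three rows or in three columns. So $\nu$ or $\nu'$ is $(a,b,1^{2y})$, with $a$ even and $b$ odd.

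Conjugation replaces $d$, $d^A(\lambda)$ and $s(\nu)$ by $n/2-d$, $-1-d^A(\lambda)$ and $n/2-1-s(\nu)$, so it preserves \eqref{eq:d}. We may thus assume that $\nu=(a,b,1^{2y})$, and then $s(\nu)=y$. If $y=0$ or $b=1$, then $\lambda$ has at most two parts or is a hook, so $\JSp^\lambda=D$. Assume that $y\ge1$ and $b\ge3$. We rule out the three possibilities for $\lambda$. Note that $\kappa=(a-1,b-1,1^{2y})$ has three odd steps, so $e_1D$ does not embed in $\JSp^\kappa$.

Suppose $\lambda=(a,b,1^{2y-1})$. The $1$-signature of $\lambda'$ ends with two minus signs. Since $\varepsilon_1(D)=1$, this contradicts Corollary~\ref{cor:shape}(b).

Suppose $\lambda=(a-1,b,1^{2y})$. If $a-1>b$, the $0$-signature of $\lambda'$ ends with a minus sign, contrary to $e_0D=0$. If $a-1=b$, the sections of $e_1\JSp^\lambda$ are labelled by $\kappa$ and $(b,b,1^{2y-1})$, so $e_1D$ embeds in the second. That partition has only one removable $0$-node, contrary to $\varepsilon_0(e_1D)=2$.

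Suppose $\lambda=(a,b-1,1^{2y})$. Its $1$-signature is $-++-$, and $A=(2,b)$. So \eqref{eq:d} gives $d=y$. The sections of $e_1\JSp^\lambda$ are $\JSp^\kappa$ and $\JSp^\tau\sh1$, where $\tau=(a,b-1,1^{2y-1})$. Hence $e_1D\sh d$ embeds in $\JSp^\tau\sh1$. Now $\tau$ has $2$-core $\rho_1$ and $\tau^0$ has column lengths $2y+1$ and $2$, so $s(\tau)=y+1$. The case of equality in Proposition~\ref{prop:degree} gives $d=y+2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose that $n$ is even. If $k=0$, Theorem~\ref{thm:steinberg} with $c=0$ gives $\lambda=(n)$ or $(1^n)$. If $k>0$, Lemmas~\ref{lem:odd} and~\ref{lem:even} apply. In each case $\JSp^\lambda$ is irreducible, contrary to hypothesis.

So $n$ is odd and the $2$-core is $\rho_1$ or $\rho_2$. By Theorem~\ref{thm:steinberg}, $\lambda$ is $2$-quotient separated. Neither $\lambda$ nor $\lambda'$ is $2$-regular, so dominoes of both kinds have been added. For $\rho_1$ this gives $(a,1^{2y})$ with $a$ odd. For $\rho_2$ it gives $(a,b,1^{2y})$ with $a$ even and $b$ odd, or its conjugate.
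\end{proof}

\begin{remark}\label{rem:open}
We do not expect the bound in Theorem~\ref{thm:main} to be sharp: a positive answer to the question of Dodge and Fayers would replace $3t^2$ by $0$. The remaining case of that question concerns summands of height at least $c+2$, other than the simple ones in Theorem~\ref{thm:two}. The degree bounds alone do not decide it, as Lemma~\ref{lem:TL} illustrates. That lemma rests on the reducibility of a rectangular Specht module in characteristic $2$, and the examples of \cite{BBS} show that some input of this kind is unavoidable.
\end{remark}

\begin{thebibliography}{KMR12}

\bibitem[BBS21]{BBS}
C.~Bessenrodt, C.~Bowman and L.~Sutton, \emph{Kronecker positivity and $2$-modular representation theory}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021); arXiv:1903.07717.

\bibitem[BK00]{BK0}
J.~Brundan and A.~Kleshchev, \emph{On translation functors for general linear and symmetric groups}, Proc. London Math. Soc. \textbf{80} (2000), 75--106.

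\bibitem[BK09a]{BK1}
J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009), 451--484.

\bibitem[BK09b]{BK2}
J.~Brundan and A.~Kleshchev, \emph{Graded decomposition numbers for cyclotomic Hecke algebras}, Adv. Math. \textbf{222} (2009), 1883--1942.

\bibitem[BKW11]{BKW}
J.~Brundan, A.~Kleshchev and W.~Wang, \emph{Graded Specht modules}, J. Reine Angew. Math. \textbf{655} (2011), 61--87.

\bibitem[DF12]{DF}
C.~J. Dodge and M.~Fayers, \emph{Some new decomposable Specht modules}, J. Algebra \textbf{357} (2012), 235--262.

\bibitem[DG20]{DG}
S.~Donkin and H.~Geranios, \emph{Decompositions of some Specht modules I}, J. Algebra \textbf{550} (2020), 1--22.

\bibitem[GH23]{GH}
H.~Geranios and A.~Higgins, \emph{On the endomorphism algebra of Specht modules in even characteristic}, arXiv:2301.12582.

\bibitem[GG82]{GG}
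R.~Gordon and E.~L. Green, \emph{Graded Artin algebras}, J. Algebra \textbf{76} (1982), 111--137.

\bibitem[Gre80]{Green}
J.~A. Green, \emph{Polynomial representations of $GL_n$}, Lecture Notes in Math. 830, Springer, 1980.

\bibitem[Hem26]{Hemmer}
D.~J. Hemmer, \emph{Specht modules with trivial direct summands}, arXiv:2608.13661.

\bibitem[HM12]{HM}
J.~Hu and A.~Mathas, \emph{Graded induction for Specht modules}, Int. Math. Res. Not. (2012), 1230--1263.

\bibitem[Hud24]{Hudak}
B.~Hudak, \emph{Homomorphisms into Specht modules labelled by hooks in quantum characteristic two}, arXiv:2402.08942.

\bibitem[Jam76]{JamesReg}
G.~D. James, \emph{On the decomposition matrices of the symmetric groups II}, J. Algebra \textbf{43} (1976), 45--54.

\bibitem[Jam78]{James}
G.~D. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem[JM96]{JM1}
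G.~D. James and A.~Mathas, \emph{Hecke algebras of type A with $q=-1$}, J. Algebra \textbf{184} (1996), 102--158.

\bibitem[JM99]{JM2}
G.~D. James and A.~Mathas, \emph{The irreducible Specht modules in characteristic $2$}, Bull. London Math. Soc. \textbf{31} (1999), 457--462.

\bibitem[Kle05]{Kbook}
A.~Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.

\bibitem[Kle14]{Ksurvey}
A.~Kleshchev, \emph{Representation theory and cohomology of Khovanov--Lauda--Rouquier algebras}, arXiv:1401.6151.

\bibitem[KMR12]{KMR}
A.~Kleshchev, A.~Mathas and A.~Ram, \emph{Universal graded Specht modules for cyclotomic Hecke algebras}, Proc. London Math. Soc. \textbf{105} (2012), 1245--1289.

\bibitem[LLT96]{LLT}
A.~Lascoux, B.~Leclerc and J.-Y. Thibon, \emph{Hecke algebras at roots of unity and crystal bases of quantum affine algebras}, Comm. Math. Phys. \textbf{181} (1996), 205--263.

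\bibitem[Mur80]{Murphy}
G.~M. Murphy, \emph{On decomposability of some Specht modules for symmetric groups}, J. Algebra \textbf{66} (1980), 156--168.

\end{thebibliography}

\end{document}
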